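\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\M}{\mathcal M}
\newcommand{\OO}{\mathcal O}
\newcommand{\Iw}{\mathcal I}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathbb C}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\adj}{\operatorname{adj}}
\newcommand{\diag}{\operatorname{diag}}

\title{On the Newton polygons that occur on Ekedahl--Oort strata of unitary Shimura varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study which Newton strata meet a given Ekedahl--Oort stratum of the $\mathsf{GU}(a,b)$ Shimura variety at an odd inert prime. When $a$ and $b$ are large and comparable, we answer this question for almost all strata, outside a thin layer along the generic Newton polygon. In particular, almost every indecomposable stratum meets every Newton stratum whose break points and midpoint lie at least $11$ above its generic polygon. The result follows from an explicit condition on Kraft words that makes sense in any signature. The proof replaces Dieudonn\'e modules by Hermitian matrices over a power series ring in two variables, and constructs such matrices with prescribed determinant.
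\end{abstract}

\maketitle

\section{Introduction}

Let $\Bbbk$ be an algebraically closed field of characteristic $p>2$. An abelian variety $A$ over $\Bbbk$ has two basic discrete invariants: the isomorphism class of $A[p]$ and the Newton polygon of $A[p^\infty]$. On a Shimura variety they define the Ekedahl--Oort stratification and the Newton stratification. A problem going back to Oort asks which strata of the first kind meet which strata of the second.

In this paper we consider the special fiber $\M(a,b)$ of the unitary Shimura variety of signature $(a,b)$ at an inert prime, and we write $q=a+b$. The intersections are known in signature $(q-1,1)$ \cite{BW,VoW} and in some small signatures, such as $(3,2)$ \cite{A2}. In arbitrary signature, Andrews, Bhamidipati, Fox, Goodson, Groen and Nair \cite{A} classify the indecomposable Ekedahl--Oort strata by words in $\{\mathtt f,\mathtt v\}$. They use a tautological lift to exhibit one Newton polygon on each stratum.

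Group-theoretic methods describe the two extremes. The generic polygon $\nu_\gamma$ of a stratum $\M(a,b)_\gamma$ is described by Viehmann \cite{V1}, following Harashita \cite{Ha} in the Siegel case, and every polygon on the stratum lies on or above it. The most special polygon is determined in \cite{GHN,V2}. Recently Muller \cite{Mu} and Shimada \cite{Sh} showed that almost every Siegel stratum of $p$-rank zero meets the supersingular locus.

Less is known between the extremes. A single pair of strata can be tested by an algorithm \cite{He1}. All intermediate polygons occur for the special class of cordial elements \cite{MV}. The existence theorem of \cite{He2} for shrunken Weyl chambers asks that the Newton point be far from the Hodge point, which leaves no room when the cocharacter is minuscule and the rank is large.

Our main result is that, on a typical stratum, there is no obstruction at all once one moves a bounded distance away from $\nu_\gamma$. We regard Newton polygons as convex functions on $[0,2q]$. We say that $\nu$ is \emph{$D$-deep} for $\gamma$ if
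\[
\nu(j)\geq \nu_\gamma(j)+D\quad\text{for $j=q$ and for every break point $(j,\nu(j))$ with $0<j<2q$.}
\]
Let $s(\gamma)$ be the number of summands of the unitary $\mathrm{BT}_1$ module of $\gamma$ that come from supersingular elliptic curves.

\begin{theorem}\label{thm:main}
Fix $\beta>0$, and let $q\to\infty$ with $\min(a,b)\geq\beta q$.
\begin{enumerate}
\item A proportion tending to $1$ of the indecomposable Ekedahl--Oort strata $\M(a,b)_\gamma$ meet every Newton stratum of $\M(a,b)$ that is $11$-deep for $\gamma$.
\item A proportion tending to $1$ of all strata $\M(a,b)_\gamma$ of $p$-rank zero meet every Newton stratum that is $(11+2s(\gamma))$-deep for $\gamma$.
\end{enumerate}
In both cases $q/2-\nu_\gamma(q)\geq cq$ for a proportion tending to $1$, where $c=c(\beta)>0$.
\end{theorem}

Thus the region between the generic and supersingular polygons has height proportional to $q$, while in (1) the layer left undecided has height $11$. Strata of positive $p$-rank reduce to those of $p$-rank zero, since the \'etale and multiplicative parts of a $p$-divisible group split off canonically.

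Theorem~\ref{thm:main} follows from Theorem~\ref{thm:explicit}, which applies to an individual stratum under an explicit condition on its words. Every stratum of $p$-rank zero satisfies this condition after one explicit summand is added (Corollary~\ref{cor:stable}). We do not solve the intersection problem completely: we do not treat polygons with break points in the boundary layer, nor strata that fail the condition.

The proof has three steps. In Section~\ref{sec:prelim} we replace semilinear algebra over the Witt vectors by linear algebra over $\C[[t]]$. This is an instance of He's comparison between affine Deligne--Lusztig varieties and affine Lusztig varieties \cite{He3}, and we prove the form that we need. In Section~\ref{sec:words} we show that a lift of a unitary $\mathrm{BT}_1$ module can be specified by a Hermitian matrix over $\C[[x,y]]$ that is prescribed modulo $xy$. Its determinant gives the Newton polygon, much as in Oort's Cayley--Hamilton method for $a$-number one \cite{O}. In Sections~\ref{sec:delete} and~\ref{sec:intersect} we prescribe this determinant. We delete one row and column, choose the remaining matrix generically, and solve for the missing column by partial fractions, as in the classical inverse eigenvalue problem for bordered matrices. The strata are counted in Appendix~\ref{app}.

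\section{Preliminaries}\label{sec:prelim}

We refer to \cite[Sections 2, 4 and 6]{A} for $\M(a,b)$, its stratifications, and unitary Dieudonn\'e modules. Every unitary $p$-adic Dieudonn\'e module of signature $(a,b)$ comes from a point of $\M(a,b)$ \cite[Theorem 1.6(2)]{VW}. Our problem therefore concerns only these modules.

\subsection{Unitary modules}
We work in two settings:
\begin{itemize}
\item the \emph{$p$-adic setting}: $\OO=W(\Bbbk)$, $\varpi=p$, and $\sigma$ is the Frobenius;
\item the \emph{linear setting}: $\OO=\C[[t]]$, $\varpi=t$, and $\sigma=\mathrm{id}$.
\end{itemize}
Put $L=\OO[1/\varpi]$, with $v(\varpi)=1$ and $|\cdot|=e^{-v(\cdot)}$. Let $K=\mathrm{GL}_q(\OO)$, let $K_1$ be the kernel of reduction, let $\Iw$ be the standard Iwahori subgroup, and let $T\subset K$ be the diagonal subgroup.

A \emph{unitary module} is a free $\OO$-module $M=M_0\oplus M_1$ with a perfect alternating pairing for which $M_0$ and $M_1$ are isotropic, and with operators $F,V$ of odd degree. They are $\sigma$- and $\sigma^{-1}$-linear, and satisfy $FV=VF=\varpi$ and $\langle Fu,u'\rangle=\langle u,Vu'\rangle^\sigma$. In dual bases of $M_0$ and $M_1$,
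\begin{equation}\label{eq:F}
F=\begin{pmatrix}0&-\varpi g^{-T}\\ g&0\end{pmatrix}\sigma,\qquad g\in K\diag(1^a,\varpi^b)K,
\end{equation}
where $(a,b)$ is the signature. The Newton polygon of any $g\in\mathrm{GL}_q(L)$ is defined by the slopes of \eqref{eq:F}. It is invariant under $g\mapsto h^Tg\sigma(h)$ for $h\in\mathrm{GL}_q(L)$. The reduction of $M$ modulo $\varpi$ depends only on $K_1gK_1$.

Let $w_0$ be the antidiagonal permutation matrix and put $\theta(h)=w_0h^{-T}w_0$. The map $g\mapsto w_0g$ turns the above equivalence into $\theta\sigma$-conjugacy, and $\Iw^Tg\Iw$ into $\Iw w_0g\Iw$. Viehmann's theorem on truncations of level one \cite[Theorem 1.1]{V1}, for the unramified unitary group, then gives the following.

\begin{theorem}[Viehmann]\label{thm:V}
For each Ekedahl--Oort stratum $\M(a,b)_\gamma$ there is a monomial matrix $g_\gamma$, with nonzero entries in $\{1,p\}$, such that every module on the stratum has a matrix in $K_1g_\gamma K_1$, and every element of $\Iw^Tg_\gamma\Iw$ defines a module on the stratum.
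\end{theorem}

We also write $g_\gamma$ for the corresponding matrix in the linear setting.

\subsection{Comparing the two settings}

\begin{proposition}\label{prop:compare}
The set of Newton polygons of elements of $\Iw^Tg_\gamma\Iw$ is the same in the two settings.
\end{proposition}

\begin{proof}
For $w$ in the extended affine Weyl group of $\mathrm{GL}_q$, let $\mathcal N(w)$ be the set of polygons on $w_0\Iw w\Iw$. Let $s$ be a simple reflection. The multiplication rule for Iwahori double cosets and invariance under $\theta\sigma$-conjugacy give, in both settings, the Deligne--Lusztig relations
\[
\mathcal N(w)=\begin{cases}\mathcal N(sw\theta(s))&\text{if }\ell(sw\theta(s))=\ell(w),\\
\mathcal N(sw)\cup\mathcal N(sw\theta(s))&\text{if }\ell(sw\theta(s))=\ell(w)-2.\end{cases}
\]
By the theorem of He and Nie \cite{HN}, as stated in \cite[Theorem 2.3]{He1}, steps $w\mapsto sw\theta(s)$ that do not increase length bring $w$ to the form $uw'$. Here $u$ lies in a finite standard parabolic subgroup $W_Z$, the element $w'$ is minimal in $W_Zw'W_{\theta(Z)}$ and conjugates $\theta(Z)$ to $Z$, and $w'_n=w'\theta(w')\cdots\theta^{n-1}(w')$ has length $n\ell(w')$ for all $n$. By induction on length we may assume that $w=uw'$.

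Let $\mathcal P$ be the parahoric subgroup of type $Z$. Then $\Iw w'\Iw\,\theta(\mathcal P)=\mathcal Pw'\Iw$. Hence the $n$-th twisted power of any element of $\Iw w\Iw$ lies in $\mathcal Pw'_n\Iw$, and its elementary divisors are within bounded distance of those of $w'_n$. The slopes of an operator are the limits of the normalized elementary divisors of its powers. So in both settings $\mathcal N(w)$ consists of the polygon of $w'$ alone.
\end{proof}

From now on we use the linear setting, unless stated otherwise.

\subsection{Newton polygons of power series}
Let $R=\C[[x,y]]$ with $t=xy$. Let $*$ be the $\C$-linear involution exchanging $x$ and $y$; on matrices it includes transposition. Let $v_\lambda$ be the monomial valuation with $v_\lambda(x)=\lambda$ and $v_\lambda(y)=1-\lambda$, and let $|\cdot|_\lambda$ be its norm. Vectors carry the maximum norm. A \emph{zero} of an element of $R$ always means a zero $x_0\in\overline L$ with $0<v(x_0)<1$, where $y=t/x_0$.

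If $g$ is as in \eqref{eq:F} and its polygon $\nu$ has all slopes in $(0,1)$, put
\[
f_g=x^{-q}\det(x-F)=\det(xg^T+yg)/\det g\ \in R.
\]
Then $f_g^*=f_g$, $f_g(x,0)=x^q$, and
\begin{equation}\label{eq:dual}
v_\lambda(f_g)=\nu^\vee(\lambda):=\min_{0\leq j\leq 2q}\bigl(\nu(j)+(q-j)\lambda\bigr).
\end{equation}
If $x_0^2=-t$, then $f_g(x_0)=x_0^q\det(g^T-g)/\det g$. The determinant of an alternating matrix is a square, and so is every unit of $\OO$. Therefore
\begin{equation}\label{eq:square}
f_g(x_0)\in t^{q/2-b}\cdot\{\text{squares in }L\}\qquad\text{if $q$ is even and $x_0^2=-t$.}
\end{equation}

\section{Words and Hermitian matrices}\label{sec:words}

Fix a stratum $\M(a,b)_\gamma$ of $p$-rank zero.

\subsection{Runs}
Let $\overline M$ be the reduction of the module defined by $g_\gamma$. The operators and the pairing are monomial in its basis, which is the vertex set of a Kraft diagram. Let $(e_i)_{i\in J}$ be the basis vectors not in $F\overline M+V\overline M$. Let $c_i\in\mathbb Z/2$ be the degree of $e_i$, and let $m_i\geq1$ be maximal with $F^{m_i}e_i\neq0$.

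The vector $F^{m_i}e_i$ is killed by $F$ and $V$, so it is dual, up to a scalar, to one of the $e_j$. We denote this $j$ by $i+1$. This defines a permutation of $J$. By adjunction, $F^ke_i$ is dual to $V^{m_i-k}e_{i+1}$, and $F^{m_i}e_i$ is proportional to $V^{m_{i+1}}e_{i+2}$. Thus $m_i,m_{i+1},m_{i+2},\dots$ are the lengths of the successive runs of equal letters in a Kraft word. We have
\[
c_{i+1}=c_i+m_i+1,\qquad \sum_i m_i=q,\qquad |J|\equiv q\pmod 2 .
\]

\subsection{Hermitian lifts}
A matrix $A$ over $R$ indexed by $J$ is \emph{graded} if every monomial of $A_{ij}$ has degree $\equiv1+c_i+c_j\pmod2$. It is \emph{Hermitian} if $A^*=A$. The basic examples are
\begin{equation}\label{eq:A0}
A_0=\sum_{i\in J}\beta_i\,(x^{m_i}E_{i,i+1}+y^{m_i}E_{i+1,i}),\qquad \beta_i\in\C^\times .
\end{equation}

\begin{definition}
A \emph{Hermitian lift} of $\gamma$ is a graded Hermitian matrix $A$ such that $A|_{y=0}=A_0|_{y=0}\cdot U$, for some $A_0$ as in \eqref{eq:A0} and some matrix $U$ over $\C[[x]]$ with $U\equiv1\pmod x$.
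\end{definition}

\begin{proposition}\label{prop:lift}
If $A$ is a Hermitian lift of $\gamma$, then $\det A\in R^\times f_g$ for some $g\in\Iw^Tg_\gamma\Iw$. In particular, the valuations of the zeros of $\det A$ are the slopes of a Newton polygon that occurs on $\M(a,b)_\gamma$.
\end{proposition}

\begin{proof}
Replace $A$ by $(U^*)^{-1}AU^{-1}$. It remains graded and Hermitian, and it is congruent to $A_0$ modulo $y$, hence modulo $t$. Let $M=R^J/AR^J$, with $F=x$, $V=y$ and $\deg e_i=c_i$. Since $\det A$ is prime to $t$, the module $M$ is finite and free over $\OO$. The quotient $M/tM$ has the relations
\[
\beta_ix^{m_i}e_i+\beta_{i+1}y^{m_{i+1}}e_{i+2}=0,
\]
and it has the basis formed by the $x^ke_i$ with $1\leq k\leq m_i$ and the $y^je_{i+1}$ with $0\leq j<m_i$.

Expand $\phi\in R[1/\det A]$ in $\C((x))[[t]]$ and in $\C((y))[[t]]$. Let $\tau(\phi)\in\OO$ be the coefficient of $x^0$ in the first expansion minus the coefficient of $y^0$ in the second. Then $\tau$ vanishes on $R$ and on odd elements, and $\tau(\phi^*)=-\tau(\phi)$. Hence
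\[
\langle u,u'\rangle=\tau(u^*A^{-1}u')
\]
is an alternating pairing on $M$. Both graded pieces are isotropic, and $x$ is adjoint to $y$. Since $A^{-1}|_{y=0}=\sum\beta_i^{-1}x^{-m_i}E_{i+1,i}$, the only nonzero pairings of basis vectors modulo $t$ are, up to order,
\[
\langle y^{m_i-k}e_{i+1},x^ke_i\rangle=\beta_i^{-1}.
\]
So $M$ is a unitary module, and its reduction agrees with $\overline M$ up to nonzero scalars in the matrix entries.

Lift the basis of $M_0/tM_0$ and take the dual basis of $M_1$. For the resulting matrix $g$, the reductions of $g$ and $tg^{-1}$ have the same supports as those of $g_\gamma$ and $tg_\gamma^{-1}$. Permute rows and columns so that $g_\gamma=\diag(1^a,t^b)$. Then $g=\left(\begin{smallmatrix}G_1&tG_2\\tG_3&tG_4\end{smallmatrix}\right)$, with $G_1$ and $G_4$ diagonal and invertible modulo $t$. Block elimination gives $g\in K_1Tg_\gamma K_1\subset\Iw^Tg_\gamma\Iw$.

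Both $\det A$ and $f_g$ generate the Fitting ideal of $M[1/t]$ over $R[1/t]$, and both are prime to $t$. They therefore differ by a unit. The last assertion follows from Proposition~\ref{prop:compare} and Theorem~\ref{thm:V}.
\end{proof}

\subsection{Generic Hermitian matrices}
Consider a finite family of \emph{edges} $e=(i,j,\mu)$, where $i,j$ lie in a finite index set and $\mu$ is a monomial in $x,y$. Loops and multiple edges are allowed. The associated \emph{generic matrix} is
\[
B=\sum_{e=(i,j,\mu)}u_e\,(\mu E_{ij}+\mu^*E_{ji}),
\]
where the $u_e\in\C$ are algebraically independent over $\Qb$. Expanding the determinant gives
\begin{equation}\label{eq:expand}
P:=\det B=\sum_S u^S p_S,\qquad p_S=\pm t^{N(S)}\prod_{C}(\mu_C+\mu_C^*).
\end{equation}
Here $S$ runs over the covers of the index set by disjoint doubled edges and cycles, and loops count as cycles. The product is over the cycles of $S$, and $\mu_C$ is the product of the monomials along one orientation of $C$. Distinct covers give distinct monomials $u^S$. In particular, $v_\lambda(P)$ is the least valuation of a term in the expansion of $\det B$.

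Let $\Sigma$ be the set of $\zeta\in\overline L$ for which $\zeta^2/t$ is a root of unity. It contains the zeros of every $p_S$. A \emph{disc} is a pair $D=(\zeta,n)$, where $n$ is rational and either $\zeta=0$, or $\zeta\in\Sigma$ and $n>1/2$. Let $|\cdot|_D$ be the Gauss norm in the coordinate $w=(x-\zeta)/t^n$, and put $\rho_D=|t^n|/|x|_D$. If $\zeta=0$, then $|\cdot|_D=|\cdot|_n$ and $\rho_D=1$. By the independence of the $u_e$,
\begin{equation}\label{eq:gauss}
|P|_D=\max_S|p_S|_D,\qquad |\partial P/\partial u_e|_D\leq|P|_D .
\end{equation}
Assume that $P\neq0$, and put $\Delta=x\,dP/dx$, with $t$ held constant.

\begin{lemma}\label{lem:simple}
Every zero of $P$ outside $\Sigma$ is simple. For every simple zero $x_0$ there is a disc $D$ such that $|x|_D=|x_0|$, such that $|Q(x_0)|\leq|Q|_D$ for all $Q\in L[x^{\pm1}]$, and such that
\[
|P|_D=\rho_D|\Delta(x_0)|.
\]
\end{lemma}

\begin{proof}
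If $x_0\in\Sigma$ is a simple zero, take $D=(x_0,n)$ with $n$ large.

Let $x_0\notin\Sigma$. Let $\zeta$ be the unique point of $\Sigma$ with $|x_0-\zeta|<|x_0|$ if there is one, and let $\zeta=0$ otherwise. Write $x_0=\zeta+t^nw_0$ with $|w_0|=1$, and put $D=(\zeta,n)$. Scale $P$ by a power of $t$ to have norm one, and let $\bar P=\sum u^S\bar p_S(w)\in\Qb[u][w^{\pm1}]$ be its reduction. It suffices to show that $\bar w_0$ is a simple root of $\bar P$.

The residue class of $w_0$ contains no point of $\Sigma$, so no nonzero $\bar p_S$ vanishes at $\bar w_0$. Hence $\bar w_0\notin\Qb$. Suppose that it is a multiple root. Then $\bar P=G^2H$ with $G\in\Qb[u,w]$ vanishing at $\bar w_0$. Each $u_e$ has degree at most two in $\bar P$. So $G=\sum G_\alpha(w)u^\alpha$ is multilinear in $u$, and none of the $u_e$ occurring in $G$ occurs in $H$.

Fix a nonzero term $H_\delta(w)u^\delta$ of $H$. The coefficient of $u^{2\alpha+\delta}$ in $\bar P$ is $G_\alpha^2H_\delta$. As $\alpha$ varies, the covers with exponent $2\alpha+\delta$ differ only in their doubled edges. By \eqref{eq:expand}, their coefficients are proportional. Thus all the $G_\alpha$ are proportional, and $G$ is the product of a polynomial in $u$ and a polynomial in $w$. This forces $\bar w_0\in\Qb$, a contradiction.
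\end{proof}

\subsection{The generic Newton polygon}
Put $\chi_{ij}=1$ if $c_i=c_j$, and $\chi_{ij}=0$ otherwise. For $0<\lambda\leq1/2$, let $\omega_{ij}$ be the minimum of
\[
1+\chi_{ij}\lambda,\qquad m_i\lambda\ \ (\text{if }j=i+1),\qquad m_j(1-\lambda)\ \ (\text{if }i=j+1).
\]
We call $1+\chi_{ij}\lambda$ the \emph{standard cost} of the step $(i,j)$. It depends only on $c_i$ and $c_j$, and it is at most $3/2$. For a permutation $\pi$ put $\omega(\pi)=\sum_i\omega_{i,\pi(i)}$. Let $\Omega(\lambda)$ be the minimum of $\omega(\pi)$ over the permutations of $J$.

\begin{proposition}\label{prop:generic}
One has $\nu_\gamma^\vee(\lambda)=\Omega(\lambda)$ for $0<\lambda\leq1/2$.
\end{proposition}

\begin{proof}
The generic matrix with edges $(i,i+1,x^{m_i})$ and $(i,j,tx^{\chi_{ij}})$ is a Hermitian lift, and its determinant has valuation $\Omega(\lambda)$. It remains to show that $\nu^\vee\geq\Omega$ for every $\nu$ on the stratum.

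By Theorem~\ref{thm:V}, a $p$-adic module on the stratum has Frobenius $kF_\gamma$. Here $F_\gamma$ is the monomial operator defined by $g_\gamma$, and $k\equiv1\pmod p$ preserves the grading. In the linear setting let $\Phi=k'F_\gamma$, where $k'$ preserves the grading, has generic constants on the diagonal, and has generic constants times $t$ in the other allowed positions. We impose no pairing on $\Phi$.

The operators $\Phi$ and $t\Phi^{-1}$ make $\OO^{2q}$ a graded $R$-module, whose reduction has the same generators and relations as $\overline M$ up to scalars. Lift these relations to a graded presentation matrix. Its entries have valuations at least $\omega_{ij}$. Comparing Fitting ideals as above gives
\[
v_\lambda\det(x-\Phi)\geq q\lambda+\Omega(\lambda).
\]
There is no cancellation in $\det(x-\Phi)$. By duality for the assignment problem, there are real numbers $r_i,r'_j$ with
\[
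r_i+r'_j\leq v(\Phi_{ij}),\qquad r_i+r'_i\leq\lambda,\qquad \sum_i(r_i+r'_i)=v_\lambda\det(x-\Phi).
\]
On the $p$-adic isocrystal define $v_1(z)=\min_j(v(z_j)+r'_j)$ and $v_2(z)=\min_i(v(z_i)-r_i)$. Then $v_2(Fz)\geq v_1(z)$ and $v_2(z)+\lambda\geq v_1(z)$. Apply the first inequality to the determinant of the part of slopes less than $\lambda$, and the second to the determinant of the quotient. If the $\lambda_j$ are the slopes, this gives
\[
\nu^\vee(\lambda)+q\lambda=\sum_j\min(\lambda_j,\lambda)\geq\sum_i(r_i+r'_i)\geq q\lambda+\Omega(\lambda).\qedhere
\]
\end{proof}

\section{Deleting a generator}\label{sec:delete}

\subsection{Anchored strata}
The generator that we delete lies between a long run and a run of length $10$.

\begin{definition}\label{def:anchor}
An \emph{anchor} for $\gamma$ is an element of $J$, which we label $0$, with the following property. Putting $m=m_{-1}$ and $\ell=m-9$, one has
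\[
m_0=10,\qquad m_2\leq\ell,\qquad m_i+m_{i+2}\leq2\ell\quad\text{for all }i\in J.
\]
\end{definition}

Fix an anchor. Then $m\geq19$ and $m_1\leq\ell$, and the indices $-1,0,1,2$ are distinct. Put $J'=J\setminus\{0\}$ and $\lambda_0=1/(m-5)$. Call $i\in J'\setminus\{-1\}$ \emph{long} if $m_i>\ell$, and \emph{short} otherwise. Let $k$ be the number of long indices, and put
\[
\E=\{(i,j)\in J'\times J' : i\text{ is long, and either }j=1\text{ or }m_i+m_{j-1}>2\ell\}.
\]
Let $W$ be the set of indices that occur in some pair of $\E$.

\begin{definition}\label{def:regular}
The anchor is \emph{regular} if there is an integer $\ell'\geq3$ such that:
\begin{enumerate}
\item in each of the two degrees, more than $2|W|+1$ indices $i\in J'$ satisfy $m_i\geq\ell'$ and $m_{i-1}\geq3$;
\item $\sum_{i\in J}\max(m_i-\ell'+2,0)\leq\ell'-1$.
\end{enumerate}
Put $D_\gamma=11+2s(\gamma)$ if the anchor is regular, and $D_\gamma=11+2s(\gamma)+2k$ otherwise.
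\end{definition}

For $i,j\in J'$, let $\mu_{ij}$ be $tx^{\chi_{ij}}$, multiplied by $y^2$ if $(i,j)\in\E$ and by $x^2$ if $(j,i)\in\E$. From now on, $B$ is the generic matrix on $J'$ with edges
\[
(i,i+1,x^{m_i})\quad(i\neq-1,0),\qquad (i,j,\mu_{ij})\ \text{ and }\ (i,j,x^2\mu_{ij})\quad(i,j\in J').
\]
It is graded and Hermitian. We keep the notation $P=\det B$ and $\Delta=x\,dP/dx$. The extra factors $y^2$ serve to prevent zeros of very small valuation.

\begin{lemma}\label{lem:steep}
The polynomial $P$ has no zero of valuation at most $\lambda_0$. Moreover, $P=tP_1$ with $P_1\in R$ prime to $t$.
\end{lemma}

\begin{proof}
Let $0<\lambda\leq\lambda_0$, so that $1-\lambda\geq(\ell+3)\lambda$. A term of $\det B$ chooses one monomial in each row. The \emph{base term} chooses $x^{m_i}$ in position $(i,i+1)$ for $i\neq-1$, and $tx^{\chi_{-1,1}}$ in position $(-1,1)$. The latter is the dominant monomial of that entry. Every monomial of $B$ other than the $x^{m_i}$ is divisible by $y$.

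Consider a term that differs from the base term in some row other than $-1$. We compare valuations row by row.
\begin{itemize}
\item A short row that changes gains at least $1-\lambda-\ell\lambda\geq3\lambda$.
\item Suppose that a long row $i$ changes to a position $(i,j)\in\E$. Then $j\neq i-1$, by Definition~\ref{def:anchor}. So the new monomial is divisible by $ty^2$, and the row gains at least $3(1-\lambda)-2\ell\lambda\geq3\lambda$.
\item Suppose that a long row $i$ changes to a position $(i,j)\notin\E$. Then $j\neq1$, and row $j-1$ is short and must also change. The two rows together gain at least $2(1-\lambda)-2\ell\lambda\geq6\lambda$. Distinct long rows have distinct partners.
\item Row $-1$ loses at most $(1+\lambda)-(1-\lambda)=2\lambda$.
\end{itemize}
Hence the monomial $tx^{q-m-10+\chi_{-1,1}}$ strictly dominates $P$ for all $\lambda\in(0,\lambda_0]$. This proves the first claim. Letting $\lambda\to0$ shows that $y$ divides $P$ exactly once, and the same holds for $x$ because $P^*=P$.
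\end{proof}

The base term also gives, for $0<\lambda\leq1/2$,
\begin{equation}\label{eq:base}
v_\lambda(P)\leq(q-m-9)\lambda+1 .
\end{equation}

\subsection{Comparison with the generic polygon}
For $0<\lambda\leq1/2$, let $\omega'_{ij}=v_\lambda(B_{ij})$, and define $\omega'(\pi)$ accordingly. A \emph{matching} is an involution with at most one fixed point.

\begin{lemma}\label{lem:perm}
Let $0<\lambda\leq1/2$.
\begin{enumerate}
\item Some permutation $\pi$ of $J'$ has $\omega(\pi)\leq\Omega(\lambda)+\frac32$.
\item If $\lambda=\frac12$, some matching $\pi$ of $J'$ has $\omega(\pi)\leq\Omega(\frac12)+\frac92+\frac32s(\gamma)$.
\item Every permutation $\pi$ of $J'$ has $\omega'(\pi)\leq\omega(\pi)+2k$.
\item If the anchor is regular and $\lambda\geq1/(\ell'-1)$, then the permutations in (1) and (2) can be chosen with $\omega'(\pi)=\omega(\pi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
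(1) Remove $0$ from its cycle in an optimal permutation of $J$. This creates at most one new step.

(2) At $\lambda=1/2$ the costs are symmetric. Since $\chi_{i,i+1}\equiv m_i\pmod 2$, every cost is standard, except for a step between $i$ and $i+1$ with $m_i=1$. Among the permutations of $J'$ of least cost, choose one with the fewest odd cycles.

An odd cycle with no step of standard cost is a whole cycle of $J$ on which all $m_i=1$. There are at most $s(\gamma)$ of these. Suppose that two odd cycles contain steps $(i,j)$ and $(i',j')$ of standard cost with $c_i=c_{i'}$. Replacing these steps by $(i,j')$ and $(i',j)$ merges the cycles and does not increase the cost. So there are at most $s(\gamma)+2$ odd cycles in all.

Replace each cycle by the cheapest involution that pairs consecutive indices of the cycle, leaving one index over if the length is odd. By averaging over rotations, the cost of the pairs is at most the cost of the cycle. Match the remaining indices arbitrarily, at a cost of at most $3/2$ each.

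(3) Each long index contributes at most one factor $y^2$ through its row, and at most one factor $x^2$ through its column.

(4) Call a step $(i,j)$ of $\pi$ bad if $\omega'_{ij}>\omega_{ij}$. Then $i,j\in W$ and $\omega_{ij}$ is standard. By Definition~\ref{def:regular}(1), there is an index $i'$ with
\[
c_{i'}=c_i,\qquad m_{i'}\geq\ell',\qquad m_{i'-1}\geq3,\qquad i',\pi(i')\notin W.
\]
In case (2) we may also require $\pi(i')\neq i'$. All costs in row $i'$ are standard, because $\ell'\lambda$ and $3(1-\lambda)$ are at least $1+\lambda$. In case (1), exchange the images of $i$ and $i'$. In case (2), conjugate $\pi$ by the transposition $(i\ i')$. This does not increase $\omega(\pi)$. Each new step involves an index outside $W$, so the number of bad steps drops. Repeat until there are none.
\end{proof}

We collect the estimates needed in the next section.

\begin{proposition}\label{prop:estimates}
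Let $\nu$ be $D_\gamma$-deep, and let $f_\nu\in R$ satisfy $v_\lambda(f_\nu)=\nu^\vee(\lambda)$ for all $\lambda\in(0,1)$.
\begin{enumerate}
\item All zeros of $P$ are simple. If a zero satisfies $x_0^2=\pm t$, then $x_0^2=-t$ and $q$ is even.
\item Let $\lambda_0<\lambda<1/2$, and let $x_0$ be a zero of $P$ with $v(x_0)\leq1/2$. Then
\begin{align}
|f_\nu|_\lambda&<|x^{12}P|_\lambda, & |f_\nu(x_0)|&<|x_0^{12}\Delta(x_0)|,\label{eq:small}\\
|x^2\mu_{ij}\adj(B)_{ji}|_\lambda&\leq|P|_\lambda, & |(x^2\mu_{ij}\adj(B)_{ji})(x_0)|&\leq|\Delta(x_0)|.\label{eq:adj}
\end{align}
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:perm}, at $\lambda=1/2$ there is a matching with $\omega'(\pi)<\Omega(\frac12)+D_\gamma-6$. Choosing cheapest edges gives a cover $S$ with $v_{1/2}(p_S)=\omega'(\pi)$. At a fixed point we may take the loop $\mu_{ii}$ or a loop with monomial $x$. Thus $p_S$ is a power of $t$ up to sign, multiplied by $x+y$ if $|J'|$ is odd, that is, if $q$ is even. The order of $P$ at a point of $\Sigma$ is at most the order of $p_S$. Together with Lemma~\ref{lem:simple}, this proves (1).

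Let $\lambda_0<\lambda<1/2$. The minimum in \eqref{eq:dual} is attained at a break point or an endpoint. Hence Proposition~\ref{prop:generic} gives
\[
\nu^\vee(\lambda)\geq\min\bigl(q\lambda,\ \Omega(\lambda)+D_\gamma\bigr).
\]
By \eqref{eq:base}, $v_\lambda(x^{12}P)\leq(q-m+3)\lambda+1<q\lambda$. By Lemma~\ref{lem:perm}, also $v_\lambda(x^{12}P)<\Omega(\lambda)+D_\gamma$, except possibly when the anchor is regular and $\lambda<1/(\ell'-1)$. In that case Definition~\ref{def:regular}(2) gives
\[
\Omega(\lambda)\geq\sum_i\min(m_i\lambda,1-\lambda)\geq q\lambda-1,
\]
so the inequality holds there too. This proves the first part of \eqref{eq:small}.

Let $D$ be the disc attached to $x_0$ by Lemma~\ref{lem:simple}. If $\lambda=v(x_0)<1/2$, then $\lambda>\lambda_0$ and $|\Delta(x_0)|=|P|_\lambda$. So the second part of \eqref{eq:small} follows from the first. If $v(x_0)=1/2$, then $|x+y|_D\geq\rho_D|x_0|$, and \eqref{eq:gauss} gives
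\[
|\Delta(x_0)|\geq|p_S|_D/\rho_D\geq|p_S|_{1/2}.
\]
Therefore $v(x_0^{12}\Delta(x_0))<\Omega(\frac12)+D_\gamma\leq\nu(q)=v_{1/2}(f_\nu)$, as required.

Finally, let $e$ and $e'$ be the edges $(i,j,\mu_{ij})$ and $(i,j,x^2\mu_{ij})$. Then
\[
\frac{\partial P}{\partial u_{e'}}-y^2\frac{\partial P}{\partial u_e}=(x^2-y^2)\,\mu_{ij}\adj(B)_{ji}.
\]
For every disc with $|x|_D\geq|t|^{1/2}$ we have $|x^2-y^2|_D\geq\rho_D|x^2|_D$. Now \eqref{eq:adj} follows from \eqref{eq:gauss} and Lemma~\ref{lem:simple}.
\end{proof}

\section{Intersections between Ekedahl--Oort strata and Newton strata}\label{sec:intersect}

We now restore the deleted row and column.

\begin{theorem}\label{thm:explicit}
Let $\M(a,b)_\gamma$ be an Ekedahl--Oort stratum of $p$-rank zero that has an anchor. Then it meets every Newton stratum of $\M(a,b)$ whose polygon is $D_\gamma$-deep.
\end{theorem}

\begin{proof}
Let $\nu$ be such a polygon. It lies above $\nu_\gamma$, so its slopes are in $(0,1)$. It occurs on some Ekedahl--Oort stratum, so by Proposition~\ref{prop:compare} it is the polygon of a matrix $g$ of signature $(a,b)$ in the linear setting. By Proposition~\ref{prop:lift}, it suffices to construct a Hermitian lift of $\gamma$ whose determinant is a nonzero constant times $f_g$.

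\emph{Step 1: a first choice of column.}
Put $r_1=10$. For $j\in J'\setminus\{1\}$, let $r_j\in\{11,12\}$ be congruent to $1+c_j+c_0$ modulo $2$. For constants $\eta_j\in\C^\times$, put
\[
\xi=x^me_{-1}+\sum_{j\in J'}\eta_jy^{r_j}e_j .
\]
Consider graded Hermitian matrices
\begin{equation}\label{eq:border}
\begin{pmatrix}B&\tilde\xi\\ \tilde\xi^*&\kappa\end{pmatrix},\qquad \tilde\xi\equiv\xi\pmod t,\qquad \kappa(x,0)\in x^{11}\C[[x]],
\end{equation}
in which the last row and column have index $0$. Modulo $y$, each row $i\neq0$ is a nonzero constant times $x^{m_i}e_{i+1}^T$, and row $0$ is $\eta_1x^{10}e_1^T$ plus a multiple of $x^{11}$. So every matrix \eqref{eq:border} is a Hermitian lift, with $U$ differing from the identity only in row $1$. Their determinants all reduce to the same $\varepsilon x^q$ modulo $y$, with $\varepsilon\in\C^\times$. Put
\[
f_\nu=\varepsilon f_g,\qquad f=-\xi^*\adj(B)\xi .
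\]
Thus $f$ is the determinant of \eqref{eq:border} for $\tilde\xi=\xi$ and $\kappa=0$.

For $\lambda_0<\lambda\leq1/2$ we have
\[
v_\lambda(x^2\mu_{-1,j})\leq1+5\lambda<m\lambda,\qquad v_\lambda(x^2\mu_{ij})\leq3+3\lambda<10(1-\lambda).
\]
Hence $|\xi_i|_\lambda<|x^2\mu_{ij}|_\lambda$ for all $i,j$. For a zero $x_0$ of $P$, put $\psi(x_0)=(\adj(B)\xi)(x_0)/\Delta(x_0)$. By \eqref{eq:adj},
\begin{equation}\label{eq:psi}
|B^{-1}\xi|_\lambda<1\quad(\lambda_0<\lambda<\tfrac12),\qquad |\psi(x_0)|<1\quad(v(x_0)\leq\tfrac12).
\end{equation}

Since $x_0$ is a simple zero, $\adj(B)(x_0)$ has rank one. Its image is the line $\ker B(x_0)$, which does not depend on $\eta$. Choose $\eta$ outside finitely many affine hyperplanes so that, at every zero $x_0$ with $v(x_0)\leq1/2$,
\[
\psi(x_0)\neq0,\qquad |\xi^*(x_0)\psi(x_0)|\geq|x_0|^{12}|\psi(x_0)| .
\]
This is possible because the $j$-th entry of $\xi^*$ contains $\eta_jx^{r_j}$ with $r_j\leq12$. Now $f(x_0)=-\Delta(x_0)\xi^*(x_0)\psi(x_0)$. So $f$ does not vanish at these zeros, nor at the others, since $f^*=f$. Moreover, by \eqref{eq:small}, the quotient $\varphi=f_\nu/f$ satisfies
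\begin{equation}\label{eq:phi}
|\varphi(x_0)\psi(x_0)|<1\qquad(v(x_0)\leq\tfrac12).
\end{equation}

\emph{Step 2: a norm equation.}
We construct a Galois-equivariant function $\alpha$ on the zeros of $P$, with values in $\overline L$ and depending only on $z=x_0^2/t$, such that
\begin{equation}\label{eq:norm}
\alpha(x_0)\alpha(t/x_0)=\varphi(x_0),\qquad |\alpha|\leq\max(1,|\varphi|),\qquad \alpha(x_0)=1\ \text{ if }v(x_0)>\tfrac12 .
\end{equation}
The function $\varphi$ is a rational function of $z$ over $L$, and it is invariant under $z\mapsto z^{-1}$. There are three kinds of Galois orbits of values of $z$.
\begin{itemize}
\item Suppose that $z$ and $z^{-1}$ lie in different orbits. Put $\alpha=\varphi$ on one of them on which $v(x_0)\leq1/2$, and $\alpha=1$ on the other.
\item Suppose that they are distinct and conjugate. The norm from $L(z)$ to $L(z+z^{-1})$ is surjective, because the residue field is $\C$. Let $\alpha(x_0)$ be an element of norm $\varphi(x_0)$, and extend by equivariance. Then $|\alpha|=|\varphi|^{1/2}$.
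\item Suppose that $z=z^{-1}$. By Proposition~\ref{prop:estimates}(1), $z=-1$ and $q$ is even. Proposition~\ref{prop:lift} shows that \eqref{eq:square} applies to $f$ as well as to $f_\nu$. So $\varphi(x_0)$ is a square in $L$, and we let $\alpha(x_0)$ be a square root.
\end{itemize}

\emph{Step 3: correcting the column.}
Summing over the zeros of $P$, put
\[
h=\sum_{x_0}(\alpha(x_0)-1)\,\psi(x_0)\,\frac{x_0}{x-x_0},\qquad \tilde\xi=\xi+Bh .
\]
Each summand is $\alpha(x_0)-1$ times the principal part of $B^{-1}\xi$ at $x_0$. So $h$ is defined over $L$, and its entries have the same parities as those of $B^{-1}\xi$. Since $B(x_0)\psi(x_0)=0$, the entries of $Bh$ lie in $L[x^{\pm1}]$.

By \eqref{eq:psi}, \eqref{eq:phi} and \eqref{eq:norm}, every vector $(\alpha(x_0)-1)\psi(x_0)$ has norm less than $1$. Hence $|h|_\lambda<1$ for all $\lambda\in[0,1]$. In particular $|Bh|_0<1$ and $|Bh|_1<1$. For an entry $\sum d_nx^n$ of $Bh$, this says that $v(d_n)>0$ and $v(d_n)+n>0$. These numbers are integers, so the entry lies in $tR$. Thus $\tilde\xi\equiv\xi\pmod t$.

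At a zero $x_0$ we have $\adj(B)\tilde\xi=\adj(B)\xi+Ph=\alpha(x_0)\adj(B)\xi$. Applying $*$ gives $\tilde\xi^*\adj(B)=\alpha(t/x_0)\,\xi^*\adj(B)$ at $x_0$. Therefore $\tilde f=-\tilde\xi^*\adj(B)\tilde\xi$ satisfies
\[
\tilde f(x_0)=\alpha(x_0)\alpha(t/x_0)f(x_0)=f_\nu(x_0).
\]

\emph{Step 4: the corner entry.}
The difference $f_\nu-\tilde f$ is $*$-invariant and divisible by $y$, so it is divisible by $t$. It also vanishes at the zeros of $P$, which are simple. By Lemma~\ref{lem:steep} and unique factorization in $R$,
\[
\kappa=\frac{f_\nu-\tilde f}{P}=\frac{f_\nu}{P}+\tilde\xi^*(B^{-1}\xi+h)
\]
lies in $R$. It is odd and $*$-invariant.

Take $\lambda$ with $\lambda_0<\lambda\leq1/10$. Then $|\tilde\xi^*|_\lambda\leq|x^{10}|_\lambda$. Together with \eqref{eq:small}, \eqref{eq:psi} and $|h|_\lambda<1$, this gives $|\kappa|_\lambda<|x^{10}|_\lambda$. Hence $\kappa(x,0)\in x^{11}\C[[x]]$. With these choices of $\tilde\xi$ and $\kappa$, the matrix \eqref{eq:border} is a Hermitian lift of $\gamma$, and its determinant is $\kappa P+\tilde f=f_\nu$.
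\end{proof}

For even $m\geq20$, let $\widetilde N_m$ be a unitary $\mathrm{BT}_1$ module for which $J$ is a single cycle with run lengths $(m,10,1,1)$.

\begin{corollary}\label{cor:stable}
Let $\widetilde M$ be any unitary $\mathrm{BT}_1$ module of $p$-rank zero, and let $m\geq20$ be an even integer such that no run in its words is longer than $m-9$. Then the stratum $\gamma$ of $\widetilde M\oplus\widetilde N_m$ meets every Newton stratum that is $(11+2s(\gamma))$-deep.
\end{corollary}

\begin{proof}
The summand $\widetilde N_m$ provides an anchor with no long indices.
\end{proof}

\appendix
\section{Counting anchored strata}\label{app}

We prove Theorem~\ref{thm:main} by showing that almost every stratum in question has a regular anchor.

\subsection{Strata as binary words}
A cyclic binary word $(\epsilon_j)$ defines the matrix $g=\sum p^{\epsilon_j}E_{j+1,j}$. Its Kraft words are obtained by writing $\mathtt f,\mathtt v$ for $0,1$ and then switching every second letter, going twice around if the length is odd. In these terms, the structure theorem of \cite[Section 4.4]{A} says the following. The strata of $\M(a,b)$ correspond to the multisets of primitive binary necklaces with $a$ zeros and $b$ ones in total, and the indecomposable strata correspond to single necklaces.

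A stratum has $p$-rank zero exactly when the necklace $01$ does not occur. This holds for a proportion $1-ab/(q(q-1))\geq1/2$ of the strata. A \emph{block} is a maximal alternating substring. By \eqref{eq:F}, the $m_i$ are the lengths of the successive blocks, and $c_i$ is the first letter of the $i$-th block.

Let $\epsilon$ be a uniformly random word with $a$ zeros and $b$ ones. Closing it into a circle gives a uniformly random indecomposable stratum, outside the exponentially unlikely event that it is not primitive. Closing up each factor of its Lyndon factorization \cite[Chapter 5]{Lo} gives a uniformly random stratum. Below, \emph{almost surely} means with probability tending to $1$. Implied constants depend only on $\beta$.

\subsection{Long blocks}
Put
\[
\vartheta=\sqrt{ab}/q,\qquad N=\lfloor\log q/\log\vartheta^{-1}\rfloor,\qquad j=\lfloor\log\log\log q\rfloor .
\]
The probability of finding $n_0$ zeros and $n_1$ ones in $O(\log q)$ prescribed positions is $(1+o(1))(a/q)^{n_0}(b/q)^{n_1}$. In particular, the expected number of blocks of length at least $N-n$ is $O(\vartheta^{-n})$ for $|n|\leq N$. Call a block \emph{large} if its length is at least $0.9N$. By Markov's inequality, almost surely:
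\begin{enumerate}
\item[(a)] no block is longer than $N+j$, and no two large blocks are within distance $10N$;
\item[(b)] at most $\vartheta^{-4j}$ blocks are longer than $N-3j-18$;
\item[(c)] $\sum_i\max(m_i-(N-5j)+2,0)\leq\vartheta^{-6j}=o(N)$.
\end{enumerate}

Now prescribe the first letter of a block, its length $N-n$ with $n\in\{j,5j\}$, and bounded lengths for at most three neighboring blocks. The expected number of occurrences has order $\vartheta^{-n}$, which tends to infinity. Disjoint occurrences are asymptotically independent, and overlapping pairs contribute $o(1)$ to the second moment. By Chebyshev's inequality, almost surely:
\begin{enumerate}
\item[(d)] some four consecutive blocks have lengths $(N-j,10,1,1)$;
\item[(e)] for each first letter, the number of blocks of length $N-5j$ preceded by a block of length $3$ is at least a constant times $\vartheta^{-5j}$.
\end{enumerate}
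These statements hold whether $\epsilon$ is read linearly or cyclically.

We check that the Lyndon factorization does not disturb the large blocks. Choose $n$ with $(a/q)^n$ of order $q^{-1/8}$. Almost surely $0^n$ occurs among the first $q^{1/4}$ letters, and $00$ occurs among the first $N/2$ letters. A Lyndon factor starts at a position whose suffix is smaller than all earlier suffixes. Hence every factor starts among the first $q^{1/4}$ letters, among the last $n$ letters, or at an occurrence of $0^n$. The expected number of large blocks within distance $10N$ of such a position is $O(Nq^{1/10-1/8})=o(1)$. So almost surely every large block lies inside a factor, together with its three neighbors on each side.

Moreover, every factor either begins with $00$ or has length at most $N/2$. Closing up the factors therefore creates only blocks of length at most $0.9N+1$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
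In both models, choose the index $0$ as in (d), so that $m=N-j$ and $\ell=N-j-9$. By (a) and the preceding discussion, almost surely
\[
m_i+m_{i+2}\leq1.9N+j+1\leq2\ell\quad\text{for all }i.
\]
Thus $0$ is an anchor. Every element of $W\setminus\{1\}$ has the form $i$ or $i+1$ with
\[
m_i>2\ell-(N+j)=N-3j-18.
\]
So $|W|\leq2\vartheta^{-4j}+1$ by (b). By (c) and (e), the anchor is regular with $\ell'=N-5j$. Theorem~\ref{thm:explicit} now gives assertions (1) and (2), since an indecomposable stratum with $q>2$ has $p$-rank zero and $s(\gamma)=0$.

Finally, apply Proposition~\ref{prop:generic} to the permutation $i\mapsto i+1$. It gives $\nu_\gamma(q)\leq\frac12\sum_i\min(m_i,3)$, and so
\[
\frac q2-\nu_\gamma(q)\geq\frac12\sum_i\max(m_i-3,0).
\]
By Chebyshev's inequality, almost surely $\epsilon$ has at least a constant times $q$ blocks of length $4$. It has $o(q)$ Lyndon factors, by the description of their starting points above. Hence the right-hand side is at least $cq$.
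\end{proof}

\end{document}
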